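\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=Red,citecolor=Green]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title[Conjugate points of projectively Anosov thermostats]{On conjugate points of projectively Anosov thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed oriented Riemannian surface carries a reversible thermostat which is projectively Anosov and has conjugate points. On the sphere, it can be taken to be Gaussian. This answers questions of Echevarría Cuesta and Marshall Reber. We also identify the $\cC^1$-interior of the set of thermostats without conjugate points: it consists exactly of those members of the set that are projectively Anosov. Finally, we show that a projectively Anosov thermostat can have conjugate points in its non-wandering set if and only if the surface is not a sphere.
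\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected oriented Riemannian surface $(M,g)$, with unit tangent bundle $\pi:SM\to M$, and write $J$ for the positive quarter turn in $TM$. Each $\lambda\in\cC^\infty(SM,\R)$ determines a \textit{thermostat} $(M,g,\lambda)$, whose geodesics are the unit-speed solutions of
$$\nabla_{\dot\gamma}\dot\gamma=\lambda(\gamma,\dot\gamma)J\dot\gamma.$$
Their velocities are the orbits of the flow $\{\varphi_t\}_{t\in\R}$ of $F\coloneqq X+\lambda V$, where $X$ and $V$ are the geodesic and vertical vector fields. The thermostat is \textit{Gaussian} if $\lambda$ is linear in the velocity. It is \textit{reversible} if $\lambda\circ\cF=-\lambda$, where $\cF(x,v)\coloneqq(x,-v)$ is the flip; this amounts to $\cF\circ\varphi_t=\varphi_{-t}\circ\cF$.

We compare two properties of the linearized flow on the plane bundle $\cE\coloneqq T(SM)/\R F$. An orbit has \textit{conjugate points} if, for some $v$ on it and some $t>0$, the map $d_v\varphi_t$ sends the vertical line $\R V\subset\cE$ to the vertical line. These correspond to the singularities of the thermostat exponential map. The thermostat is \textit{projectively Anosov} if $\cE$ is the sum of two invariant line bundles $\cE_s$ and $\cE_u$ such that, for some $C,\mu>0$,
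$$\Vert d\varphi_t|_{\cE_s(v)}\Vert\leq Ce^{-\mu t}\Vert d\varphi_t|_{\cE_u(v)}\Vert,\qquad v\in SM,\ t\geq0.$$
It is \textit{Anosov} if, in addition, $\cE_s$ is uniformly contracted and $\cE_u$ is uniformly expanded. As in \cite{EM2}, we write $A(M,g)$, $B(M,g)$ and $D(M,g)$ for the sets of $\lambda$ whose thermostat is, respectively, Anosov, without conjugate points, and projectively Anosov.

For geodesic flows, the Anosov metrics form exactly the $\cC^2$-interior of the metrics without conjugate points. One inclusion is due to Ruggiero \cite{Rug}. The other follows from Klingenberg's theorem \cite{Kli} that Anosov metrics have no conjugate points (see \cite{Man} for another proof and \cite{AM} for the history). For thermostats, Dairbekov and Paternain \cite{DP} proved that $A(M,g)\subseteq B(M,g)$. Echevarría Cuesta and Marshall Reber gave two results pointing towards a similar picture, with $D(M,g)$ in place of the Anosov metrics. The first states that the $\cC^2$-interior of $B(M,g)$ lies in $D(M,g)$ \cite[Theorem 1.1]{EM2}. The second states that a reversible projectively Anosov thermostat has no conjugate points along non-wandering orbits \cite[Theorem 1.2]{EM2}. They ask whether $D(M,g)\subseteq B(M,g)$, which would complete the picture, and whether $D(\mathbb S^2,g)$ is empty; see also \cite[Section 1.3]{EM1}.

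We begin by describing the interior of $B(M,g)$ exactly.

\begin{theorem}\label{thm:interior}
The $\cC^1$-interior of $B(M,g)$ equals $B(M,g)\cap D(M,g)$. This set is open and closed in $D(M,g)$ in the $\cC^k$-topology for every $1\leq k\leq\infty$.
\end{theorem}

Thus conjugate points can be neither created nor destroyed by a deformation inside $D(M,g)$. Our main result is that they occur in $D(M,g)$ all the same, on every surface.

\begin{theorem}\label{thm:examples}
For every $(M,g)$, there is a reversible projectively Anosov thermostat $(M,g,\lambda)$ with conjugate points. If $M$ is a sphere, it can be chosen to be Gaussian. In particular, $D(M,g)\not\subseteq B(M,g)$ and $D(\mathbb S^2,g)\neq\emptyset$.
\end{theorem}

The example on the round sphere is explicit: $\lambda(x,v)=g_x(E(x),Jv)$, where $E$ is any sufficiently large Killing field. Theorems \ref{thm:interior} and \ref{thm:examples} sharpen the inclusion of \cite[Theorem 1.1]{EM2} to
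\begin{equation}\label{eq:c2}
\operatorname{int}_{\cC^2}B(M,g)=B(M,g)\cap D(M,g)\subsetneq D(M,g).
\end{equation}
In Proposition \ref{prop:da}, we also show that $A(M,g)\subsetneq B(M,g)\cap D(M,g)$ in genus $\geq2$. This was known on the torus, and it settles a further question from \cite[Section 1.3]{EM1}.

\begin{remark}
The inclusion $\operatorname{int}_{\cC^2}B(M,g)\subseteq D(M,g)$ in \eqref{eq:c2} is quoted from \cite{EM2}. We do not reprove it, and none of our theorems uses it. The perturbation in \cite[Section 2.4]{EM2} has $\cC^2$-norm of order $\sqrt\varepsilon\,\delta^{-2}$, with $\delta$ chosen after $\varepsilon$, and we have not been able to check that this can be made small. Our own perturbation is always $\cC^1$-small, but we obtain $\cC^\infty$-smallness only when the relevant orbit is closed or non-recurrent (Proposition \ref{prop:creation}). We leave open whether the $\cC^\infty$-interior of $B(M,g)$ is $B(M,g)\cap D(M,g)$.
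\end{remark}

Theorem \ref{thm:examples} shows that \cite[Theorem 1.2]{EM2} does not extend from the non-wandering set $\Omega$ to all of $SM$. Our last result determines when its reversibility assumption can be dropped.

\begin{theorem}\label{thm:omega}
If $M$ is a sphere, then no projectively Anosov thermostat $(M,g,\lambda)$ has conjugate points along an orbit in $\Omega$. If $M$ has genus $\geq1$, then some projectively Anosov thermostat $(M,g,\lambda)$ does.
\end{theorem}

Projectively Anosov flows were introduced by Mitsumatsu \cite{Mit} and by Eliashberg and Thurston \cite{ET}, and they exist on all closed oriented $3$-manifolds (see \cite{ADN}). The difficulty here is to obtain one from a second-order equation on a surface. In positive genus, we build a rotationally symmetric thermostat on a cylinder, then close it up or graft it into a thin collar of a hyperbolic surface. The transversality of $\cE_s$ and $\cE_u$ reduces to the monotonicity of a rotation angle, much as in Donnay's focusing caps \cite{Don}. We make monotonicity possible by interlacing separatrices, in the spirit of the gluing of Franks and Williams \cite{FW}.

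\section{The interior of $B(M,g)$}

\subsection{Preliminaries}

Let $H\coloneqq[V,X]$ and let $K_g$ be the Gaussian curvature. For $\xi\in\cE(v)$, we have $d\varphi_t(\xi)=yH+\dot yV$ in $\cE$, where $y$ solves the Jacobi equation
\begin{equation}\label{eq:jacobi}
\ddot y-V(\lambda)\dot y+\kappa y=0,\qquad \kappa\coloneqq\pi^*K_g-H\lambda+\lambda^2,
\end{equation}
along the orbit of $v$ \cite[Section 2]{MP}. Following \cite{EM1}, we also use the \textit{damped solution} $z(t)\coloneqq y(t)\exp(-\frac12\int_0^tV\lambda)$, which satisfies
\begin{equation}\label{eq:damped}
\ddot z+\tilde\kappa z=0,\qquad\tilde\kappa\coloneqq\kappa+\tfrac12FV\lambda-\tfrac14(V\lambda)^2.
\end{equation}
An orbit has conjugate points exactly when a non-trivial solution vanishes twice. The evolution of $(z,\dot z)$ is the cocycle $d\varphi_t$ on $\cE$, written in a smooth frame and rescaled to have determinant one. We call $z$ \textit{bounded} if $(z,\dot z)$ is bounded.

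We need three standard facts.
\begin{enumerate}
\item[(D1)] A thermostat is projectively Anosov if and only if no orbit carries a non-trivial bounded solution of \eqref{eq:damped}. In that case, the splitting is continuous, and for vectors in $\cE_u$ the pair $(z,\dot z)$ decays exponentially as $t\to-\infty$. This is the Sacker--Sell criterion for unimodular $2\times2$ cocycles \cite[Theorem 1.2]{DFLY}, applied over $\varphi_1$.
\item[(D2)] Let $Q$ be a smooth non-degenerate indefinite quadratic form on $\cE$. If its derivative $\dot Q$ along the flow is positive on non-zero null vectors of $Q$, then the thermostat is projectively Anosov. This is Wojtkowski's version of the cone criterion; see \cite[Proposition 3.4]{MP}.
\item[(D3)] Dominated splittings persist and vary continuously under uniformly small changes of a cocycle and its base map \cite[Appendix B.1]{BDV}. Since \eqref{eq:jacobi} involves only first derivatives of $\lambda$, the set $D(M,g)$ is $\cC^1$-open and $\cE_u$ depends continuously on $\lambda$ in the $\cC^1$-topology.
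\end{enumerate}

The next lemma allows us to choose the metric freely in our examples.

\begin{lemma}\label{lem:metric}
Let $g$ and $g'$ be metrics on $M$. Radial projection between their unit tangent bundles takes each thermostat for $g$ to a smooth time change of a thermostat for $g'$. This preserves reversibility, conjugate points, the non-wandering set, and the Anosov and projectively Anosov properties. If the metrics are conformal, it also preserves Gaussian thermostats.
\end{lemma}

\begin{proof}
A vector field is a positive multiple of some $X+\lambda V$ if and only if its image under $d\pi$ at each $(x,v)$ is a positive multiple of $v$. This condition does not involve the metric. Radial projection respects the fibres and the flip, and a time change only reparametrizes the cocycle on $\cE$. Finally, if $g'=e^{2f}g$, then the transformation rule for geodesic curvature gives $\lambda'(x,e^{-f}v)=e^{-f}(\lambda(x,v)-df(Jv))$, so $\lambda'$ is linear whenever $\lambda$ is.
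\end{proof}

\subsection{The index form}

For $v\in SM$ and $f\in H^1(\R)$, set
$$I_v(f)\coloneqq\int_\R\left(\dot f(t)^2-\tilde\kappa(\varphi_t(v))f(t)^2\right)dt.$$
If the orbit of $v$ has no conjugate points, then $I_v\geq0$. For smooth compactly supported $f$, this is the classical index inequality (see \cite[Lemma 2.5]{EM2}), and the general case follows by density.

\begin{lemma}\label{lem:vertical}
A projectively Anosov thermostat has no conjugate points if and only if $\cE_u$ is nowhere vertical.
\end{lemma}

\begin{proof}
If $\cE_u$ is nowhere vertical, then each orbit carries a solution without zeros, and Sturm's separation theorem rules out conjugate points.

Conversely, suppose that there are no conjugate points and that $\cE_u(v)=\R V$. By (D1), there is a non-trivial damped solution $z$ with $z(0)=0$ which decays exponentially as $t\to-\infty$. Let $f=z$ for $t\leq0$ and $f=0$ for $t\geq0$. Then $f\in H^1(\R)$, and integration by parts gives $I_v(f)=0$. Hence $f$ minimizes $I_v$, so it solves \eqref{eq:damped} on all of $\R$. This forces $f=0$, a contradiction.
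\end{proof}

For the rest of this section, $\chi:\R\to[0,1]$ is a smooth function supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. The following argument uses the strategy of \cite{Rug,EM2}, with a perturbation that vanishes on the orbit segment.

\begin{proposition}\label{prop:creation}
Suppose that the orbit of $v$ carries a non-trivial bounded damped solution $z$. Then $\lambda$ is a $\cC^1$-limit of functions outside $B(M,g)$. If the orbit is closed, or is recurrent in neither time direction, then $\lambda$ is a $\cC^\infty$-limit of such functions.
\end{proposition}

\begin{proof}
Choose $\sigma>0$ so that $(t,r,s)\mapsto e^{rH}e^{sV}\varphi_t(v)$ embeds $[-2\sigma,2\sigma]^3$ in $SM$, where $e^{rH}$ and $e^{sV}$ denote flows. For $\varepsilon>0$ and $0<\delta<\sigma$, define in these coordinates
$$\phi\coloneqq-\varepsilon r\,\chi(t/\sigma)\chi(r/\delta)\chi(s/\delta).$$
Then $\Vert\phi\Vert_{\cC^1}\leq C\varepsilon$, with $C$ independent of $\delta$. On the axis $r=s=0$, we have $\phi=V\phi=0$ and $H\phi=-\varepsilon\chi(t/\sigma)$.

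Let $f_T(t)\coloneqq\chi(t/T)z(t)$. Integrating by parts, we find
$$I_v(f_T)=T^{-2}\int_\R\chi'(t/T)^2z(t)^2\,dt=O(1/T).$$
Take $T>2\sigma$ so large that $I_v(f_T)<\varepsilon\int\chi(t/\sigma)z(t)^2\,dt$. Then take $\delta$ so small that the segment $\varphi_{[-T,T]}(v)$ meets the support of $\phi$ only on the axis. This segment remains an orbit segment for $\lambda+\phi$. Along it, $V\lambda$ is unchanged and $\tilde\kappa$ increases by $-H\phi\geq0$. The new index form is therefore negative at $f_T$, so $\lambda+\phi\notin B(M,g)$.

If the orbit is closed or non-recurrent, a single $\delta$ works for all $T$. Then $\phi\to0$ in $\cC^\infty$ as $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:interior}}

By Lemma \ref{lem:vertical} and (D3), the set $B(M,g)\cap D(M,g)$ is $\cC^1$-open. By (D1) and Proposition \ref{prop:creation}, it contains the $\cC^1$-interior of $B(M,g)$. Moreover, $B(M,g)$ is $\cC^1$-closed: two zeros of a non-trivial solution of \eqref{eq:jacobi} are simple, so they persist under $\cC^1$-small changes of $\lambda$. Hence $B(M,g)\cap D(M,g)$ is open and closed in $D(M,g)$ in the $\cC^1$-topology, and so in every finer one. \qed

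\medskip

The interior is strictly larger than $A(M,g)$. To see this, we use a deformation of derived-from-Anosov type. Such deformations are mentioned for Gaussian thermostats in \cite{LP}.

\begin{proposition}\label{prop:da}
If $M$ has genus $\geq2$, then some $\lambda\in B(M,g)\cap D(M,g)$ has an attracting closed orbit. In particular, it is not Anosov.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:metric}, we may assume that $K_g=-1$. Let $W\coloneqq H-V/2$. Around a closed orbit $t\mapsto v(t)$ of the geodesic flow, take tubular coordinates $(t,r,s)\mapsto e^{sW}e^{rV}v(t)$ with $|r|,|s|\leq\sigma$. For small $\delta$, put
$$\lambda\coloneqq-4r\,\chi(r/\delta)\chi(s/\sigma).$$
Since $W=\partial_s$, both $\lambda$ and $W\lambda$ are $O(\delta)$. Let $Q\coloneqq y(\dot y+y/2)$. Where $y=0$, we have $\dot Q=\dot y^2$. Where $\dot y=-y/2$, equation \eqref{eq:jacobi} gives $\dot Q=(3/4+W\lambda-\lambda^2)y^2$. Thus (D2) applies. A non-trivial solution with $y(0)=0$ has $Q>0$ for all $t>0$, so there are no conjugate points.

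On the closed orbit, $\lambda=0$, $V\lambda=-4$ and $H\lambda=-2$. It is therefore an orbit of $F$, with Jacobi equation $\ddot y+4\dot y+y=0$, and so it is attracting.
\end{proof}

\section{Thermostats on the sphere}

\subsection{A Gaussian example}

Let $\mathbb S^2\subset\R^3$ be the unit sphere, with $Jv=x\times v$, and fix a unit vector $n\in\R^3$.

\begin{proposition}\label{prop:sphere}
For $a\geq6$, the Gaussian thermostat on $\mathbb S^2$ given by
$$\lambda(x,v)\coloneqq a\langle n\times x,Jv\rangle=-a\langle n,v\rangle$$
is projectively Anosov and has conjugate points.
\end{proposition}

\begin{proof}
Let $n_1,n_2,n_3$ be the components of $n$ in the orthonormal basis $(x,v,Jv)$. They satisfy
$$X(n_1,n_2,n_3)=(n_2,-n_1,0),\qquad V(n_1,n_2,n_3)=(0,n_3,-n_2),$$
and hence $Hn_2=0$. As $\lambda=-an_2$, we get $V\lambda=-an_3$, $\kappa=1+a^2n_2^2$ and
$$\dot n_1=n_2,\qquad\dot n_2=-n_1-an_2n_3,\qquad\dot n_3=an_2^2.$$

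Given a solution $y$ of \eqref{eq:jacobi}, set $w\coloneqq\dot y+an_3y$. Then $\dot w=-y$, so $(w,\dot w)$ are linear coordinates on $\cE$, and
$$\ddot w+an_3\dot w+w=0.$$
Let $p\coloneqq2n_1n_2-an_3/2$ and $Q\coloneqq w(\dot w-pw)$. Where $w=0$, we have $\dot Q=\dot w^2$. Where $\dot w=pw$, we have $\dot Q=-(\dot p+p^2+an_3p+1)w^2$. Using $n_1^2+n_2^2+n_3^2=1$ and $2|n_1n_2n_3|\leq n_2^2+n_3^2$, we obtain
\begin{align*}
\dot p+p^2+an_3p+1
&=1-2n_1^2+2n_2^2+4n_1^2n_2^2-2an_1n_2n_3-\tfrac{a^2}{2}n_2^2-\tfrac{a^2}{4}n_3^2\\
&\leq-1+\left(8+a-\tfrac{a^2}{2}\right)n_2^2+\left(2+a-\tfrac{a^2}{4}\right)n_3^2\\
&\leq-1.
\end{align*}
By (D2), the thermostat is projectively Anosov.

To find conjugate points, write $q\coloneqq an_3/2$, so that $\tilde\kappa=1+\dot q-q^2$. Choose $v$ with $n_3=0$ and $n_2\neq0$. Along its orbit, $q$ is non-decreasing and has the sign of $t$. Therefore $f(t)\coloneqq\exp(-\int_0^tq)$ decays exponentially in both directions. Since $\ddot f+\tilde\kappa f=f$, we conclude that $I_v(f)=-\int f^2<0$.
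\end{proof}

\subsection{The non-wandering set}

The next proof is a version of the Maslov index argument of \cite{Man,Pat,EM2}, with the topology of the sphere taking the place of reversibility.

\begin{proposition}\label{prop:omega-sphere}
A projectively Anosov thermostat on a sphere has no conjugate points along orbits in $\Omega$.
\end{proposition}

\begin{proof}
Since $\pi_1(SM)$ is finite, there is a continuous function $\vartheta:SM\to\R$ with $\cE_u=\R(\sin\vartheta\,H+\cos\vartheta\,V)$. Along an orbit, $\tan\vartheta=y/\dot y$ for a solution $y$ of \eqref{eq:jacobi}. Hence $\dot\vartheta=1$ wherever $\vartheta\in\pi\Z$, and each set $\{\vartheta>j\pi\}$ is forward invariant.

Suppose that $\vartheta(v)=j\pi$. A small neighbourhood $U$ of $\varphi_{-1}(v)$ lies in $\{\vartheta<j\pi\}$, while $\varphi_t(U)\subset\{\vartheta>j\pi\}$ for all $t\geq2$. Thus the orbit of $v$ is wandering. It follows that $\cE_u$ is nowhere vertical on $\Omega$, and Sturm's theorem finishes the proof.
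\end{proof}

\section{Thermostats in positive genus}

\subsection{The reduced flow}

Give $\R^2$ the metric $dr^2+\rho(r)^2ds^2$, where $\rho$ is a smooth positive even function with
\begin{gather*}
\rho(r)=\cosh(|r|-5)\ \text{ for }|r|\geq4,\qquad\rho'<0\ \text{ on }(0,5),\\
\rho(3)>200,\qquad K_0\coloneqq-\rho''(0)/\rho(0)>0.
\end{gather*}
Its quotient by a translation in $s$ is a bulge between two hyperbolic necks at $r=\pm5$.

Let $\theta$ be the angle from $\partial_r$ to the velocity, and let $c\coloneqq\rho\sin\theta$ be the Clairaut function. For $\lambda=\lambda(r,\theta)$, the equations of motion are
\begin{equation}\label{eq:motion}
\dot r=\cos\theta,\qquad\dot s=\frac{\sin\theta}{\rho},\qquad\dot\theta=\lambda-\frac{\rho'}{\rho}\sin\theta,\qquad\dot c=\lambda\rho\cos\theta.
\end{equation}
We call the induced flow on the $(r,\theta)$-cylinder the \textit{reduced flow}, and the points with $\cos\theta=0$ \textit{turning points}.

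The vector field $Z\coloneqq\partial_s$ on the unit tangent bundle commutes with $F$. It gives the solution $y=\rho\cos\theta$ of \eqref{eq:jacobi}, which is non-trivial unless the reduced orbit is constant. Hence a non-constant reduced orbit with two turning points has conjugate points.

On each of the regions $\pm\cos\theta>0$, we may use $(r,c)$ as coordinates, and the reduced orbits solve $dc/dr=\rho\lambda$. This lets us prescribe how $c$ changes across a strip contained in $\{|r|\leq3\}$. Let $h$ be a diffeomorphism of $\R$ with compact support in $(-200,200)$. Let $\eta(r)$ be smooth and monotone, equal to $0$ near one side of the strip and to $1$ near the other. In either region, the graphs
\begin{equation}\label{eq:graphs}
c=(1-\eta(r))c_0+\eta(r)h(c_0),\qquad c_0\in\R,
\end{equation}
are the reduced orbits for a smooth compactly supported $\lambda$.

\subsection{Three models}

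We construct $\lambda$, supported in $\{|r|\leq3\}$, from two numbers $u_1,u_2$ and two intervals $I_-,I_+$, which we call \textit{windows}:
\begin{center}
\begin{tabular}{c|ccc}
 & $u_1,u_2$ & $I_-$ & $I_+$\\\hline
Model 1 & $51,\ 59$ & $(-1,1)$ & $(-1,1)$\\
Model 2 & $51,\ 55$ & $(-1,5)$ & $(19,25)$
\end{tabular}
\end{center}

\smallskip\noindent\textit{Step 1: a sink and a source.} Start with $\lambda=b(r,c^2)\cos\theta$, where $b$ is smooth, positive for $|r|<1$ and zero for $|r|\geq1$. We require that $b=3\sqrt{K_0}$ near $(0,\rho(0)^2)$, and that
$$b=\frac{\beta(r)}{\sqrt{\rho^2-c^2}}\quad\text{for }|c|\leq150,\ |r|\leq1,\qquad\text{where }\int_{-1}^1\beta=8.$$
This thermostat is reversible and satisfies $\dot c\geq0$. In the range $|c|\leq150$, each crossing of the strip $|r|\leq1$, in either direction, increases $c$ by $8$.

The equilibria of the reduced flow are four saddles, with $r=\pm5$ and $c=\pm1$, and the points $o_\pm\coloneqq(0,\pm\pi/2)$. The eigenvalues at $o_+$ are $\sqrt{K_0}(-3\pm\sqrt5)/2$. Thus $o_+$ is a sink, whose strong stable manifold contains two non-constant orbits, and $o_-=\cF(o_+)$ is a source.

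The following observation holds now and after each of the next two steps:
\begin{equation}\label{eq:lasalle}
\text{a reduced half-orbit in }\{|r|<5,\ |c|\geq40\}\text{ converges to }o_+\text{ or }o_-.
\end{equation}
Indeed, this set is compact, and on it $\dot c\geq0$, with equality only where $\lambda=0$. The limit set therefore consists of Riemannian geodesics with one fixed value of $c$. Each of them meets $r=0$. Since $\dot c=b\rho\cos^2\theta$ in $\{|r|<1\}$, it must stay at $r=0$. As $c$ has its maximum on the set at $o_+$ and its minimum at $o_-$, a non-constant half-orbit tends to $o_+$ in forward time and to $o_-$ in backward time.

\smallskip\noindent\textit{Step 2: placing the strong manifolds.} Follow the two strong stable orbits of $o_+$ backwards. By \eqref{eq:lasalle}, $c$ drops below $40$. While $40\leq c\leq150$, they oscillate across the bulge, and $c$ changes by $16$ in each round trip. Hence they cross $r=-1$ from left to right with values $c=w_1,w_2$, where $80\leq w_1<w_2<96$.

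Choose a diffeomorphism $h$ with compact support in $(48,96)$ such that $h(c)\geq c$ and $h(u_i)=w_i$. Use \eqref{eq:graphs} to make rightward passage through $-2\leq r\leq-1$ act on $c$ by $h$. Define $\lambda$ for leftward motion in this strip by $\lambda\circ\cF=-\lambda$; this affects only $-96<c<-48$. The forward orbits of the points with $c=w_i$ are unchanged, because their later rightward passages have $c\geq96$. The strong stable orbits now cross $r=-2$ from left to right with $c=u_1,u_2$.

\smallskip\noindent\textit{Step 3: placing the windows.} Choose diffeomorphisms $h_\pm$ with compact support in $(-40,40)$ and $h_\pm(I_\pm)=(-1,1)$. In Model 1, take the identity. In the strip $2\leq\pm r\leq3$, use the same graphs \eqref{eq:graphs} for both directions of motion, so that the value $c$ at $r=\pm2$ corresponds to $h_\pm(c)$ at $r=\pm3$.

\smallskip

Finally, Model 3 is obtained from the part $|r|\leq5$ of Model 1 by identifying $r=5$ with $r=-5$. Models 1 and 3 are reversible.

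\subsection{The phase portrait}

Consider first Models 1 and 2. A left or right \textit{excursion} is a maximal orbit arc in $\{r\leq-2\}$ or $\{r\geq2\}$ which meets $|r|=2$. Its \textit{value} is the value of $c$ there. Clairaut's relation for $|r|\geq3$ gives three possibilities.
\begin{itemize}
\item If the value lies outside the closure of the window on that side, the excursion turns once and returns to $|r|=2$ with the same $c$.
\item If the value lies in the window, the excursion crosses the neck and is unbounded.
\item If the value is the upper or lower endpoint of the window, the excursion is asymptotic to the saddle with $c=1$ or $c=-1$, respectively.
\end{itemize}

The values of successive excursions increase strictly, and within $[-48,48]$ they increase by exactly $8$. Together with \eqref{eq:lasalle}, this describes every non-constant reduced orbit that meets $\{|r|<5\}$. In forward time it tends to $o_+$, to a saddle, or to infinity. In backward time it tends to $o_-$, to a saddle, or to infinity. It has at least one excursion with value in $[-48,48]$. We define its \textit{label} $\nu\in\R/16\Z$ to be that value for a left excursion, and that value minus $8$ for a right excursion. The label does not depend on the excursion chosen.

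We call a forward or backward end of an orbit \textit{singular} if it tends to a saddle, or lies in the strong stable manifold of $o_+$ or the strong unstable manifold of $o_-$. Otherwise it is \textit{regular}. The strong stable orbits have labels $u_i$. Since $\lambda$ is odd on $\{|r|\leq2\}\cup\{|c|\geq40\}$, the strong unstable orbits have labels $-u_i$. Thus singular ends occur at the following labels.
\begin{center}
\begin{tabular}{l|cc}
 & Model 1 & Model 2\\\hline
upper endpoints of $I_-$ and $I_+$ & $1,\ 9$ & $5,\ 1$\\
strong unstable orbits of $o_-$ & $5,\ 13$ & $9,\ 13$\\\hline
lower endpoints of $I_-$ and $I_+$ & $15,\ 7$ & $15,\ 11$\\
strong stable orbits of $o_+$ & $3,\ 11$ & $3,\ 7$
\end{tabular}
\end{center}
The parameters were chosen to give this table two properties. First, each odd residue appears exactly once in each column. Since values increase along orbits, it follows that \emph{no orbit has two singular ends}. Second, the labels in the upper half are congruent to $1$ modulo $4$, and those in the lower half are congruent to $3$.

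The orbits that meet $\{|r|<5\}$ and have two regular ends form finitely many one-parameter families, which we call \textit{bands}. Each band fills an open subset of the reduced phase space and is parametrized by an interval of labels. The complete list follows, where ``left'' and ``right'' stand for $r\to-\infty$ and $r\to+\infty$.
\begin{center}
\begin{tabular}{l|c|c}
 & Model 1 & Model 2\\\hline
$o_-$ to $o_+$ & $(1,3),\ (3,5),\ (5,7),$ & $(5,7),\ (7,9),\ (9,11)$\\
 & $(9,11),\ (11,13),\ (13,15)$ & \\
$o_-$ to left & $(-1,1)$ & $(-1,5)$\\
$o_-$ to right & $(7,9)$ & $(11,13),\ (13,15)$\\
left to $o_+$ & $(-1,1)$ & $(1,3),\ (3,5)$\\
right to $o_+$ & $(7,9)$ & $(11,17)$\\
left to right & none & $(-1,1)$
\end{tabular}
\end{center}
An orbit in the last band has four excursions, with values $\nu$, $\nu+8$, $\nu+16$ and $\nu+24$. It therefore turns twice on its way from one neck to the other.

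Model 3 has the six bands of Model 1 that run from $o_-$ to $o_+$. The other four bands of Model 1 join in pairs to give two more bands from $o_-$ to $o_+$, which cross the neck in opposite directions. We label their orbits before the crossing. Again, no orbit has two singular ends.

In all three models, \emph{each band has one endpoint congruent to $1$ and one congruent to $3$ modulo $4$}.

\subsection{Asymptotic phases}

To regular forward and backward ends, we attach smooth functions $\tau_+$ and $\tau_-$ with
$$F\tau_\pm=0,\qquad Z\tau_\pm=1.$$
For an end going to infinity, let $\tau_\pm\coloneqq\lim_{t\to\pm\infty}s(t)$. This is a smooth coordinate of the endpoint on the ideal boundary of the hyperbolic plane.

Near $o_+$, we can use $s$ as the time parameter. The ratio of the eigenvalues is irrational, so Sternberg's theorem on non-resonant sinks \cite{Ste} gives smooth coordinates $(k_1,k_2)$ in which
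$$dk_i/ds=-\mu_ik_i,\qquad0<\mu_1<\mu_2.$$
The strong stable manifold is $\{k_1=0\}$. Away from it, set
\begin{equation}\label{eq:phase}
\tau_+\coloneqq s+\mu_1^{-1}\log|k_1|.
\end{equation}
Near $o_-$, set $\tau_-\coloneqq\tau_+\circ\cF$. We extend these functions to be constant along orbits. On each band, the difference
$$G\coloneqq\tau_+-\tau_-$$
is invariant under both $F$ and $Z$, so it is a smooth function of the label.

\begin{lemma}\label{lem:bounded}
In each model, a non-trivial bounded damped solution can occur only along an orbit in a band whose label satisfies $G'(\nu)=0$.
\end{lemma}

\begin{proof}
Let $\xi\in\cE$. We claim that its damped solution is bounded for $t\geq0$ if and only if $d\tau_+(\xi)=0$ when the forward end is regular, and if and only if $\xi\in\R Z$ when it is singular.

An end going to infinity or to a saddle is a geodesic ray in curvature $-1$, so the bounded solutions are the stable Jacobi fields. In the first case, the level sets of $\tau_+$ are the weak stable leaves. In the second, the solution $\rho\cos\theta$ given by $Z$ tends to zero. This proves the claim for such ends.

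Near $o_+$, the functions $A_i\coloneqq k_ie^{\mu_is}$ are first integrals. Identify $\cE$ with $\ker ds$. The components of $d\varphi_t(\xi)$ are then $e^{-\mu_is}dA_i(\xi)$. After normalizing the determinant, we see that $|(z,\dot z)|$ is comparable to
\begin{equation}\label{eq:sink-growth}
e^{(\mu_2-\mu_1)s/2}|dA_1(\xi)|+e^{-(\mu_2-\mu_1)s/2}|dA_2(\xi)|.
\end{equation}
This is bounded in forward time exactly when $dA_1(\xi)=0$. If $A_1\neq0$, that means $d\tau_+(\xi)=0$. If $A_1=0$, it means $\xi\in\R Z$, because $ZA_1=\mu_1A_1$. The claim follows, and by symmetry so does its analogue for backward ends.

Now suppose that $\xi\neq0$ gives a solution bounded on $\R$. Its orbit cannot stay in $\{|r|\geq5\}$, where $\tilde\kappa=-1$. By \eqref{eq:sink-growth}, it does not lie over $o_\pm$. It cannot have exactly one singular end, since $d\tau_\pm(Z)=1$. Hence it belongs to a band, and $d\tau_+(\xi)=d\tau_-(\xi)=0$. In particular, $\xi$ and $Z$ span $\cE$. As $dG$ vanishes on both, we get $G'(\nu)=0$.
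\end{proof}

\begin{lemma}\label{lem:poles}
Near an endpoint $\nu_0$ of a band, we have
$$G(\nu)=-m\log|\nu-\nu_0|+R(\nu),$$
where $R$ is smooth up to $\nu_0$. The constant $m$ is positive if $\nu_0\equiv1$ and negative if $\nu_0\equiv3$ modulo $4$.
\end{lemma}

\begin{proof}
The label $\nu_0$ corresponds to exactly one entry in the table of singular ends.

Suppose it is the label of a strong stable orbit. That orbit has a regular backward end, so $\tau_-$ extends smoothly across it. On a transversal near $o_+$, the coordinate $k_1$ has a simple zero at $\nu_0$. Formula \eqref{eq:phase} gives the result with $m=-1/\mu_1$. In the same way, a strong unstable orbit gives $m=1/\mu_1$.

Otherwise, $\nu_0$ comes from an endpoint of a window. The orbits then make one passage close to a saddle. During this passage, $c$ is a smooth function of $\nu$ with non-zero derivative, and it tends to $1$ at an upper endpoint and to $-1$ at a lower one. Put $x\coloneqq\tanh(|r|-5)$ and $x_0\coloneqq\tanh1$. Equations \eqref{eq:motion} give
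$$(dx/ds)^2=x^2+E,\qquad E\coloneqq c^{-2}-1.$$
For either sign of $E$, the change in $s$ during the passage through $|x|\leq x_0$ is therefore
$$\operatorname{sgn}(c)\left(2\log\left(x_0+\sqrt{x_0^2+E}\right)-\log|E|\right).$$
The entry and exit points of the passage depend smoothly on $\nu$ up to $\nu_0$. The limiting half-orbits before and after it have regular ends, so their contributions to $G$ are smooth. Since $E$ has a simple zero at $\nu_0$, the result holds with $m=\operatorname{sgn}(c)$.
\end{proof}

\subsection{Making the phase monotone}

By Lemma \ref{lem:poles}, the function $G$ runs from one infinity to the other on every band. We remove its critical points by making orbits linger near a turning point.

\begin{lemma}\label{lem:linger}
Given a band, we can modify $\lambda(r,\theta)$ on a compact subset of it, contained in $\{3<|r|<5\}$, so that $G'$ has no zeros on that band. The reduced orbits are unchanged outside a small box, and they keep their number of turning points.
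\end{lemma}

\begin{proof}
Choose an excursion that turns for every orbit of the band. For a band starting at $o_-$, take one with values in $(-40,-10)$. For any other band ending at $o_+$, take one with values in $(25,48)$. For the remaining band, take the one with value $\nu+8$. The turning points form an arc in $\{3<|r|<5\}$, where $\lambda=0$. The arc is parametrized by either $\nu$ or $r$, and $\sigma\coloneqq\sin\theta=\pm1$ is constant on it.

We first find a smooth compactly supported $\Theta(\nu)\geq0$ such that $G+\sigma\Theta$ has no critical points. Reversing the parameter if necessary, we may assume that $G'>0$ near both endpoints. Choose a compactly supported $\beta_1\geq0$ with $G'+\beta_1>0$. The integral of $G'$ diverges at both endpoints. So, on either side of the support of $\beta_1$, we can find a compactly supported $\beta_2\geq0$ with $\int\beta_2=\int\beta_1$ and $\beta_2<G'$ on its support. Define the compactly supported function $\Theta$ by $\sigma\Theta'=\beta_1-\beta_2$. One of the two sides gives $\Theta\geq0$.

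We now view $\Theta$ as a function of $r$. Near the arc, use the coordinates $r$ and $p\coloneqq dr/ds=\rho\cot\theta$. Equations \eqref{eq:motion} become
$$\frac{dp}{ds}=f_0(r,p)-\frac{\rho^2\lambda}{\sin^3\theta},\qquad f_0\coloneqq\rho\rho'+\frac{2\rho'}{\rho}p^2.$$
Here $f_0$ is non-zero and even in $p$. Let $\zeta\geq0$ be smooth, even and supported in $(-1,1)$, with integral $1$. For small $\delta>0$, choose $\lambda$ so that $dp/ds=f_\delta$, where $f_\delta$ has the sign of $f_0$ and
$$\frac1{|f_\delta|}=\frac1{|f_0|}+\frac1\delta\zeta(p/\delta)\Theta(r).$$
The change is supported in a thin box $\{r\in\operatorname{supp}\Theta,\ |p|\leq\delta\}$ inside the band. Orbits meet this box only during the chosen excursion.

With $u\coloneqq p/\delta\in[-1,1]$ as the parameter, the motion is given by
$$\frac{dr}{du}=\operatorname{sgn}(f_0)\,\delta u\left(\frac{\delta}{|f_0|}+\zeta(u)\Theta(r)\right),\qquad
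\left|\frac{ds}{du}\right|=\frac\delta{|f_0|}+\zeta(u)\Theta(r).$$
The right-hand side of the first equation is odd in $u$, so $r(1)=r(-1)$, just as before the modification. Thus each reduced orbit turns once and leaves $\{|p|\leq\delta\}$ at the same point as before.

Both equations are smooth in $\delta$ down to $\delta=0$, where $r$ is constant and the change in $s$ is $\sigma\Theta(r)$. Hence the new function $G$ differs from $G+\sigma\Theta$ by an error that is $O(\delta)$ in $\cC^1$ and is supported in a fixed compact interval. For small $\delta$, it has no critical points.
\end{proof}

\begin{proposition}\label{prop:models}
Each of the three models can be modified so that no orbit carries a non-trivial bounded damped solution. After the modification, $\lambda$ is independent of $s$ and is supported in $\{|r|<5\}$, and the following hold.
\begin{enumerate}
\item[(a)] Models 1 and 3 are reversible, and each has an orbit segment in $\{|r|<5\}$ with conjugate points.
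\item[(b)] Model 2 has an orbit segment in $\{|r|\leq5\}$ with conjugate points, which runs from $r=-5$ to $r=5$ and has $|c|<1$ at both ends.
\end{enumerate}
\end{proposition}

\begin{proof}
In Model 2, apply Lemma \ref{lem:linger} to each band. The modifications have disjoint supports and do not change the ends of the reduced orbits. Lemma \ref{lem:bounded} therefore still applies, and it rules out bounded solutions.

In Models 1 and 3, the flip permutes the bands and fixes none of them. Indeed, it acts on the first six by $\nu\mapsto-\nu$, and on the others it reverses the direction in which a neck is crossed. Modify one band of each pair, and define $\lambda$ on the other by $\lambda\circ\cF=-\lambda$. Since the flip preserves the existence of bounded solutions, there are none.

For (a), take the orbit with label $2$, which turns during its excursions with values $2$ and $10$. For (b), take the orbit from left to right with label $0$.
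\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}

For the sphere, combine Proposition \ref{prop:sphere}, uniformization and Lemma \ref{lem:metric}. In positive genus, Lemma \ref{lem:metric} shows that it suffices to treat one metric on each surface. For the torus, take the quotient of the modified Model 3 by $s\mapsto s+1$ and apply (D1).

Suppose that $M$ has genus $\geq2$. For $\ell>0$, let $S_\ell$ be a compact connected hyperbolic surface, of genus one less than that of $M$, whose boundary consists of two geodesics of length $\ell$. Let $C_\ell\coloneqq[-5,5]\times\R/\ell\Z$ carry the modified Model 1 or 2. Glue $C_\ell$ to $S_\ell$ by boundary isometries compatible with the orientations, and extend $\lambda$ by zero. In Fermi coordinates, the metric near each seam is $dr^2+\cosh^2(|r|-5)\,ds^2$. We thus obtain a smooth thermostat on $M$.

\begin{lemma}\label{lem:graft}
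For all small $\ell$, this thermostat is projectively Anosov for every choice of gluing isometries.
\end{lemma}

\begin{proof}
Otherwise, by (D1), there are $\ell_j\to0$ and vectors $v_j$ whose orbits carry non-trivial bounded damped solutions $z_j$. After shifting time and rescaling, we may assume that $|(z_j,\dot z_j)|$ equals $1$ at $t=0$ and is at most $2$ everywhere.

Pass to a subsequence along which the distance from $\pi(v_j)$ to $C_{\ell_j}$ either tends to infinity or is bounded. In the first case, a further subsequence of the $z_j$ converges locally uniformly to a non-trivial bounded solution of $\ddot z=z$, which is absurd.

In the second case, we use the collar lemma \cite[Theorem 4.1.1]{Bus}: the boundary geodesics of $S_{\ell_j}$ have disjoint collars whose widths tend to infinity. The thermostat therefore agrees with the quotient of the model on $\{|r|\leq R_j\}$, where $R_j\to\infty$. Along a subsequence, the coordinates $(r,\theta)$ of $v_j$ converge, as do the initial data of $z_j$. The limit is a non-trivial bounded damped solution in the model, contrary to Proposition \ref{prop:models}.
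\end{proof}

With Model 1, the resulting thermostat is reversible and has conjugate points by Proposition \ref{prop:models}(a). This proves Theorem \ref{thm:examples}. \qed

\subsection{Proof of Theorem \ref{thm:omega}}

The sphere is covered by Proposition \ref{prop:omega-sphere}. In positive genus, we may again choose the metric.

\smallskip\noindent\textit{Genus at least two.} We use Lemma \ref{lem:graft} with Model 2, and close up the segment from Proposition \ref{prop:models}(b). Let $c_\pm\in(-1,1)$ be the value of $c$ at its endpoint on $r=\pm5$.

The universal cover of $S_\ell$ is a convex subset of the hyperbolic plane. Let $\gamma_\pm$ be lifts of the boundary components to be glued to $r=\pm5$, parametrized by arclength in the direction of $\partial_s$. These geodesics are a positive distance apart, so $d(\gamma_+(s_1),\gamma_-(s_2))\geq|s_1|+|s_2|-C$ for some $C$. Consequently, the function
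$$(s_1,s_2)\mapsto d(\gamma_+(s_1),\gamma_-(s_2))+c_+s_1-c_-s_2$$
attains its minimum. By the first variation formula, a minimum gives a geodesic arc in $S_\ell$ whose unit tangent has $\partial_s$-component $c_+$ at the start and $c_-$ at the end.

Choose the two gluing isometries so that the endpoints of this arc match those of the segment in $C_\ell$. The velocities then match as well. We obtain a closed orbit with conjugate points.

\smallskip\noindent\textit{Genus one.} On the flat torus $\R^2/(2\pi\Z)^2$, let $Y(x)\coloneqq(\sin x_1,\cos x_1)$ and $e_\theta\coloneqq(\cos\theta,\sin\theta)$. For small $\varepsilon>0$, define
$$\lambda(x,e_\theta)\coloneqq\frac{1}{\varepsilon\,(2+\langle Y(x),e_\theta\rangle)}.$$
Since $\dot\theta=\lambda>0$, we can use $\theta$ as the time parameter:
\begin{equation}\label{eq:drift}
dx/d\theta=\varepsilon\,(2+\langle Y(x),e_\theta\rangle)\,e_\theta.
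\end{equation}
The return map $P$ to the global section $\theta=0$ satisfies $P=\mathrm{id}+\pi\varepsilon Y+O(\varepsilon^2)$ in $\cC^1$.

We use a rotating cone field, as in the examples on the $3$-torus in \cite{Mit,ET}. Let
$$Q\coloneqq\cos x_1\,(dx_1^2-dx_2^2)-2\sin x_1\,dx_1dx_2.$$
A direct computation gives $\mathcal L_YQ=\cos x_1\,Q+dx_1^2+dx_2^2$, and hence
$$P^*Q=(1+\pi\varepsilon\cos x_1)Q+\pi\varepsilon(dx_1^2+dx_2^2)+O(\varepsilon^2).$$
For small $\varepsilon$, the cone field $\{Q\geq0\}$ is strictly invariant under $P$. So $P$ has a dominated splitting, and the thermostat is projectively Anosov.

Finally, let $x(\theta;\theta_0)$ be the solution of \eqref{eq:drift} with $x(\theta_0;\theta_0)=\bar x$. The Jacobi field obtained by varying the initial direction $\theta_0$ has normal component
$$\langle\partial_{\theta_0}x,Je_\theta\rangle=\varepsilon\,(2+\langle Y(\bar x),e_{\theta_0}\rangle)\sin(\theta-\theta_0)+O(\varepsilon^2),$$
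uniformly for $0\leq\theta-\theta_0\leq2\pi$. It vanishes at $\theta_0$ and changes sign between $\theta_0+\pi/2$ and $\theta_0+3\pi/2$. Thus every orbit has conjugate points. Since $\Omega$ is non-empty, the proof is complete. \qed

\end{document}
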